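\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\move}{\mathrm{move}}

\begin{document}

\title{Scheduling Games with Priority Lists:\\ Three Machines and Approximate Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the game in which jobs choose among related machines, and each machine orders its jobs by its own priority list. Ravindran Vijayalakshmi, Schr\"oder and Tamir showed that deciding the existence of a pure Nash equilibrium is NP-complete when the number of machines is unbounded. We prove that it is strongly NP-complete on three machines with two speeds, even with only two processing times, and alternatively with only two priority lists. None of these numbers can be lowered. We then answer a question of the same authors by showing that every game, even on unrelated machines, has a $4.57$-approximate pure equilibrium that can be computed in polynomial time. The best factor that can be guaranteed is at least $4/3$ on related machines and at least $2$ on unrelated machines. For every factor below the best one, it is NP-hard to distinguish games with an exact equilibrium from games with no approximate one.
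\end{abstract}

\section{Introduction}
When jobs select their own machines, the operator of a machine still controls the order in which they are served. Such local rules are known as coordination mechanisms \cite{CKN}. They are usually judged by the quality of their pure Nash equilibria, which presupposes that an equilibrium exists.

Ravindran Vijayalakshmi, Schr\"oder and Tamir \cite{RST} examined this assumption for related machines with arbitrary priority lists. They proved that an equilibrium exists if there are two machines, a single speed, a single processing time, or a single list, and that in general the existence problem is NP-complete. Their reduction creates a machine and a list for every triplet of a matching instance, so it does not apply to small systems. They also left open whether approximate equilibria exist.

In this paper we show that hardness begins at three machines, and that it extends to approximate equilibria up to a constant factor, beyond which they always exist.

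\subsection{The Model}
A game has $n$ jobs and $m$ machines. Job $i$ has processing time $p_i>0$. Machine $j$ has speed $s_j>0$ and a priority list, which is a linear order of the jobs. Job $i$ takes time $p_{ij}=p_i/s_j$ on machine $j$. On \emph{unrelated} machines the times $p_{ij}>0$ are arbitrary. Machines are related unless stated otherwise.

A profile $\sigma$ assigns each job to a machine. Every machine processes its jobs in list order without idling, and job $i$ pays its completion time $C_i(\sigma)$. The \emph{load} of a machine at a point of its list is the total processing time of the earlier jobs assigned to it.

\begin{definition}
For $\alpha\ge1$, a profile $\sigma$ is an \emph{$\alpha$-NE} if $C_i(\sigma)\le\alpha\, C_i(j,\sigma_{-i})$ for every job $i$ and machine $j$. A $1$-NE is a \emph{pure Nash equilibrium (NE)}. The \emph{threshold} $\alpha^*$ is the supremum of all $\alpha$ for which some game has no $\alpha$-NE. The threshold for unrelated machines is denoted by $\alpha^*_R$.
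\end{definition}

A game has finitely many profiles, so if $\alpha^*$ is finite then every game has an $\alpha^*$-NE.

\subsection{Our Contribution}
We first prove that deciding NE existence is strongly NP-complete on three machines with two speeds. This holds with two processing times, and it also holds with two lists (Theorem~\ref{thm:three}). Hence each of the four existence conditions of \cite{RST} gives way to hardness as soon as it is relaxed by one.

We then give a polynomial-time algorithm that finds an $\alpha_0$-NE for $\alpha_0=(5+\sqrt{17})/2<4.57$, even on unrelated machines. Together with two lower bounds, this gives
\[
4/3\le\alpha^*\le\alpha_0\qquad\text{and}\qquad 2\le\alpha^*_R\le\alpha_0 .
\]
Finally, we show that deciding whether an $\alpha$-NE exists is NP-hard for every $\alpha<\alpha^*$, that is, whenever the answer is not always yes. We do not determine the exact thresholds. Table~\ref{tab} compares the results with those of \cite{RST}.

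\begin{table}[htbp]
\centering
\begin{tabular}{|l||c|c|}
\hline
 & \cite{RST} & This paper\\
\hline\hline
Machines needed for hardness & unbounded & $3$\\ \hline
Processing times needed for hardness & $8$ & $2$\\ \hline
Priority lists needed for hardness & unbounded & $2$\\ \hline
Factors $\alpha$ for which existence is hard & $\alpha=1$ & all $\alpha<\alpha^*$\\ \hline
Factor that can always be achieved & open & $4.57$\\ \hline
\end{tabular}
\caption{The first four entries of the last column are optimal. The second and third come from different reductions.}
\label{tab}
\end{table}

\subsection{Related Work}
Christodoulou et al.~\cite{CKN} introduced coordination mechanisms, and Immorlica et al.~\cite{ILMS} analyzed the standard policies. The closest work to ours is \cite{RST}. Its hardness result has since been carried over to rank-based utilities by Lavie and Tamir \cite{LT}, and to time-dependent processing times by Borenstein and Tamir \cite{BT}. Both papers change the objective or the processing model, and both reduce from three-dimensional matching. For the original model, we know of no earlier hardness result with a fixed number of machines, and of no constant bound on $\alpha^*$.

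We use several existing ideas. Dujmovi\'c and Wood \cite{DW} showed that every planar graph has a subdivision that can be laid out in one queue, and Lemma~\ref{lem:token} uses such a layout. Our algorithm is a form of deferred acceptance \cite{GS}. Letting one job overrun a capacity is familiar from unsplittable stable allocation \cite{DGI,CD}. Our reductions attach a game without an equilibrium to a hard instance, as in \cite{RST}. Christodoulou et al.~\cite{CGGPW} turned this approach into a black-box method for approximate equilibria of weighted congestion games, and Theorem~\ref{thm:gap} is an analogue of their result.

\section{Equilibrium Existence on Three Machines}
It is convenient to work with \emph{restricted} games. In these, a list may omit jobs, and a job must choose one of the machines that list it. A job that appears in only one list is \emph{private}. The following example shows the cycle that we will exploit.

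\begin{example}\label{ex}
Machines $M_1,M_2,M_3$ have speeds $3,3,1$. Private jobs at the heads of their lists create loads $2+2+2$ on $M_1$ and $2+5$ on $M_2$. The lists continue with $(b,c,d)$, $(c)$ and $(d,b)$, respectively, where $p_b=2$ and $p_c=p_d=5$.
\begin{enumerate}
\item If $d$ is on $M_3$, then $b$ chooses $M_1$ and $c$ chooses $M_2$. Now $d$ would pay $13/3<5$ on $M_1$.
\item If $d$ is on $M_1$, then $b$ chooses $M_3$ and $c$ chooses $M_1$. Now $d$ pays $16/3$ and would pay $5$ on $M_3$.
\end{enumerate}
So there is no NE.
\end{example}

Restrictions can be removed without adding machines, lists or processing times.

\begin{lemma}\label{lem:wall}
Fix $\alpha\ge1$. A restricted game $G$ can be extended to an ordinary game $G'$ such that every $\alpha$-NE of $G'$ restricts to an $\alpha$-NE of $G$, and every NE of $G$ extends to an NE of $G'$. The machines and the set of processing times are unchanged, and equal lists remain equal. The number of new jobs is polynomial in $n$, $m$, $p_{\max}/p_{\min}$ and $s_{\max}/s_{\min}$.
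\end{lemma}
\begin{proof}
Let $H=\sum_i p_i/s_{\min}$. Add a set $W$ of more than $\alpha(\alpha+1)H\sum_j s_j/p_{\min}$ jobs of processing time $p_{\min}$. Continue every list with $W$ and then with the jobs it omitted, both in a fixed order. A job of $G$ pays at most $H$ on any machine that listed it originally.

Consider a profile in which no job of $W$ can improve by a factor greater than $\alpha$. Some job of $W$ pays more than $\alpha(\alpha+1)H$, so it would pay more than $(\alpha+1)H$ on every machine. Its own time is at most $H$. Hence every machine needs time more than $\alpha H$ to reach the end of $W$ in its list, and a job of $G$ pays more than $\alpha H$ on a machine that omitted it. This proves the first assertion. For the second, let the jobs of $W$ choose best responses in list order.
\end{proof}

\begin{theorem}\label{thm:three}
Deciding whether a game on three machines with two distinct speeds has an NE is strongly NP-complete under each of the following restrictions:
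\begin{enumerate}
\item[(a)] there are two distinct processing times;
\item[(b)] the two slow machines of the game have the same list, and there are at most seven distinct processing times.
\end{enumerate}
\end{theorem}

Combining this with the existence results of \cite{RST} gives a complete classification.

\begin{corollary}
Consider the games with at most $m$ machines, $q$ distinct speeds and $r$ distinct processing times. If $m\le2$, $q=1$ or $r=1$, then all of them have an NE. Otherwise, deciding NE existence is strongly NP-complete. The same holds if $r$ counts priority lists instead.
\end{corollary}

Membership in NP is clear. The idea of the hardness proof is that a long job, when it declines a slow machine, compares that machine's current load with a fast machine's load at a much later time. These comparisons act as a queue with unbounded capacity. We first describe this computation abstractly.

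\subsection{Token Programs}
A token sits on one of the positions $1,2,3$, initially on $2$. A \emph{token program} consists of a delay $w\ge1$ and a sequence of $T$ instructions of the following kinds.
\begin{itemize}
\item \emph{Idle}: nothing happens.
\item $\move(j,k)$, for $j\ne k$: if the token is on $j$, it goes to $k$.
\item \emph{Fork}: if the token is on $2$, it may stay or go to $1$.
\item \emph{Post}: the token stays. The post is \emph{open} if the token is not on $3$.
\item \emph{Check}: the token stays. The check is \emph{open} if the token is on $1$.
\end{itemize}
Posts and checks come in pairs: a post at step $t$ is paired with a check at step $t+w$. A \emph{run} is determined by the choices at the forks. It is \emph{accepting} if in no pair both the post and the check are open. We require that every run ends on position $2$, and that in no run does $\move(2,3)$ or $\move(3,2)$ find the token already on its target.

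\begin{lemma}\label{lem:token}
It is NP-hard to decide whether a token program has an accepting run.
\end{lemma}
\begin{proof}
Satisfiability is NP-hard for formulas with at most three literals per clause and a planar variable--clause incidence graph \cite{Lic}. A plane straight-line drawing of this graph on a polynomial grid can be found in polynomial time \cite{FPP}. Shear it slightly so that no edge is horizontal. Inside a small disc around each clause vertex, reroute its edges with a constant number of non-horizontal segments so that they all arrive from below.

Draw a horizontal line through every vertex and bend, number the lines $1,\dots,R$ from the bottom, and subdivide each edge wherever it meets a line. In the resulting plane graph, let $E_r$ be the set of edges between lines $r$ and $r+1$, and let $E=\bigcup_rE_r$.

Every vertex now \emph{opens} some of its edges. A variable vertex chooses a truth value and opens the edges of its false occurrences. Every other vertex opens exactly one of its edges. On a path with $k$ subdivision vertices and $k+1$ edges, one can avoid opening an edge twice if and only if at least one end of the path leaves its edge closed. So the formula is satisfiable if and only if there are choices under which no edge is opened by both endpoints.

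For each $r$, order $E_{r-1}\cup E_r$ by the endpoint on line $r$, from left to right. At a common endpoint, put the lower edges before the upper ones, each group from left to right. Since edges do not cross, this order induces the left-to-right order on both $E_{r-1}$ and $E_r$. Two linear orders that agree on their common elements have a common extension. By induction on $r$, we obtain a numbering $\nu:E\to\{1,\dots,|E|\}$ consistent with all these orders.

Let $w=7(|E|+1)$ and $T=(R+1)w$. For $e\in E_r$, put a post at step $rw+7\nu(e)$ and a check at step $(r+1)w+7\nu(e)$. The post belongs to the lower endpoint of $e$ and the check to the upper endpoint. Call posts and checks \emph{events}. The events of each vertex are consecutive, and there are at least six free steps between events. Each vertex receives the token on position $2$ and proceeds as follows.
\begin{itemize}
\item A variable or subdivision vertex has two options, and each of its edges is opened by exactly one of them. It starts with a fork, which puts the token on a different position for each option. Before each event, it moves the token so that the event is open for exactly the right option. This takes at most three moves into the unused position, because such moves connect the six ordered pairs of distinct positions in a cycle.
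\item A clause vertex has only checks. Each check except the last is preceded by a fork and followed by $\move(1,3)$. The last is preceded by $\move(2,1)$. So exactly one check is open, and it can be any of them.
\end{itemize}
Every vertex ends with $\move(3,1)$ and $\move(1,2)$. At most $2+1+3$ instructions are needed between two events, and the other steps are idle. The program meets our requirements, and it has an accepting run if and only if the formula is satisfiable.
\end{proof}

\subsection{Simulating a Program}
Given a token program, let
\[
L=6T+12,\qquad a=2wL+1 .
\]
\emph{Small} jobs have processing time $2$ and \emph{big} jobs have processing time $a$. \emph{Fast} machines have speed $a$ and \emph{slow} machines have speed $1$. In both reductions $M_1$ is fast and $M_3$ is slow. We build a restricted game by appending jobs to the lists, instruction by instruction. All numbers are polynomial in the length of the program, so Lemma~\ref{lem:wall} completes each reduction.

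Each job created for an instruction has a \emph{default} machine. The \emph{nominal} load of a machine is its load when all jobs use their defaults. The \emph{excess} is the actual load minus the nominal load. We say that the token is on $M_j$ if the excess is $2$ on $M_j$ and $0$ on the other machines. An initial private job will give $M_2$ excess $2$.

To \emph{pad} a machine is to append private jobs until its nominal load has a prescribed value. As $a$ is odd, small and big jobs can raise a load by any integer that is at least $a$.

Instruction $t$ is given a time $\tau\in\{2tL,(2t+1)L\}$, and a check is timed exactly $2wL$ after its post. Any slow machine involved in an instruction has nominal load $\tau$ at that point.
\begin{itemize}
\item For $\move(j,k)$, append a small job to $M_j$, its default, and to $M_k$. Pad beforehand so that its nominal completion times $x$ on $M_j$ and $y$ on $M_k$ satisfy $y=x+1/a$. If one of the two machines is slow, the time on it is $\tau+2$, which fixes the other. If both are fast, take $x=\tau+2$.
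\item For a fork, do the same with $(j,k)=(2,1)$ and $y=x+2/s_2$.
\item For a post at step $t$, append to $M_3$ a big job $d_t$, whose default is $M_1$.
\item For the paired check, pad $M_1$ to $a\tau$ and append $d_t$ to it.
\end{itemize}
For an instruction at time $\tau$, all nominal loads prescribed for fast machines, here and in Section~\ref{sec:a}, are integers, and they stay in $[a\tau,a(\tau+10)]$ until the instruction ends. The next instruction is at least $L$ later, so the padding is always possible.

\begin{claim}\label{clm:sim}
Suppose that the token is on some machine. Then the best responses of the job of a move or fork have exactly the effects that the instruction allows. If the token is on some machine at both a post $t$ and its check, then $M_1$ is a best response of $d_t$ if and only if the two are not both open.
\end{claim}
\begin{proof}
Consider a move or fork from $M_j$ to $M_k$. If the token is not on $M_j$, the job pays $x$ on $M_j$ and at least $y>x$ on $M_k$. It takes its default, and no excess changes. If the token is on $M_j$, the job compares $x+2/s_j$ with $y$. It strictly prefers $M_k$ in a move, and it is indifferent in a fork. Choosing $M_k$ transfers the excess from $M_j$ to $M_k$.

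Let the post have time $\tau$. On $M_3$, job $d_t$ pays $\tau+a$, plus $2$ if the token is on $M_3$ at the post. On $M_1$ it pays $\tau+2wL+1=\tau+a$, plus $2/a$ if the token is on $M_1$ at the check.
\end{proof}

Apart from the jobs $d_t$, the jobs of the instructions appear in the same relative order in all lists. So once the $d_t$ are on $M_1$, the other jobs choose one after another, and by Claim~\ref{clm:sim} they trace a run. It remains to destroy every equilibrium in which some $d_t$ uses a slow machine.

\subsection{Two Processing Times}\label{sec:a}
\begin{proof}[Proof of Theorem~\ref{thm:three}(a)]
Let $M_2$ be fast, and start its list with a private small job that counts as excess. Use $\tau=2tL$ for instruction $t$, and pad $M_3$ with small jobs.

We add a copy of the mechanism of Example~\ref{ex} to every post $t$. Pad $M_1$ to $a(\tau+9)$ and $M_2$ to $a(\tau+9)+3$. Append three small jobs to $M_1$ and, right after $d_t$, to $M_3$, which is their default. Then append a big job $c_t$ to $M_1$, its default, and to $M_2$.

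\begin{claim}\label{clm:alarm}
Suppose that the token is on some machine before post $t$. If $d_t$ is not on $M_3$, then the four new jobs, choosing in order, strictly prefer their defaults. If $d_t$ is on $M_3$, then they strictly prefer their other machine.
\end{claim}
\begin{proof}
In the first case, each small job pays at most $\tau+8$ on $M_3$ and more than $\tau+9$ on $M_1$. Then $c_t$ finds load at most $a(\tau+9)+2$ on $M_1$, which is less than the load on $M_2$.

In the second case, each small job pays more than $\tau+a$ on $M_3$ and less than $\tau+10$ on $M_1$. Then $c_t$ finds load at least $a(\tau+9)+6$ on $M_1$ and at most $a(\tau+9)+5$ on $M_2$.
\end{proof}

\begin{claim}\label{clm:none}
In an NE, every job $d_t$ is on $M_1$.
\end{claim}
\begin{proof}
Otherwise, take the first post $t$ with $d_t$ on $M_3$. Every check before step $t$ belongs to an earlier post, so the first $t-1$ instructions follow a run. Hence $d_t$ pays at least $\tau+a$, and by Claim~\ref{clm:alarm} job $c_t$ is on $M_2$.

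Job $c_t$ precedes $d_t$ in the list of $M_1$. The jobs in that list whose default is another machine have total processing time at most $6T<a$. So the excess of $M_1$ in front of $d_t$ is negative, and $d_t$ would pay less than $\tau+a$ there. This is a contradiction.
\end{proof}

By Claims~\ref{clm:sim}, \ref{clm:alarm} and~\ref{clm:none}, the equilibria correspond exactly to the accepting runs. Lemma~\ref{lem:token} completes the proof.
\end{proof}

\subsection{Two Priority Lists}
\begin{proof}[Proof of Theorem~\ref{thm:three}(b)]
Now $M_2$ and $M_3$ are both slow and share one list. It starts with a private job of processing time $L+2$. The machine that takes this job is named $M_2$, and it has nominal load $L$ and excess $2$.

The shared list continues in \emph{slots} $\tau=0,L,\dots,(2T+1)L$. At the start of slot $\tau$, the nominal loads of the slow machines are $\tau$ and $\tau+L$. We call the first of these machines \emph{active}. The slot consists of:
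\begin{enumerate}
\item the job of at most one move, fork or post;
\item a private small job, unless item 1 is a small job with a slow default;
\item a private job of processing time $2L-2$.
\end{enumerate}
Every slow default in the slot is the active machine. Its nominal load therefore rises to $\tau+2L$, and the two machines are active in turn. During a run, every job of the slot finds load at most $\tau+4<\tau+L$ on the active machine. So the other slow machine is never a best response, and Claim~\ref{clm:sim} applies.

If a move, fork or post at step $t$ involves one slow machine, we place it in whichever of the slots $2tL$ and $(2t+1)L$ has that machine active. For $\move(2,3)$ and $\move(3,2)$ we add no job and just exchange the names of the slow machines. This has the right effect, because the token is not on the target.

Call the jobs so far the \emph{main part}, and let $P$ be their total processing time. In a given profile, let $f$ be their load on $M_1$, and let $\ell$ be the larger of their loads on the slow machines. Every run ends on position $2$, so all runs give the same values $f_0$ and $\ell_0$. The smaller slow load after a run is at least $\ell_0-L-2$.

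\begin{claim}\label{clm:mark}
If some $d_t$ is on a slow machine, then $f<f_0$ and $\ell\ge\ell_0$.
\end{claim}
\begin{proof}
Compared with its nominal load $f_0$, machine $M_1$ loses $d_t$ and gains at most $T$ small jobs. So $f\le f_0-(a-2T)$. The two slow loads then sum to at least $2\ell_0-L-2+a-2T\ge2\ell_0$.
\end{proof}

We detect this with a final gadget modeled on \cite[Example 2.1]{RST}. Let $Z=4aP$, and create jobs $z,b,c,d$ with processing times $Z,Z,2Z,4Z$. Append $(z,d,b,c)$ to the slow list. Append $b,c,d$ to $M_1$, with padding before each, so that for $f=f_0$ they would complete there at the following times:
\begin{itemize}
\item $b$ at $3Z/2$;
\item $c$ at $3Z-2P$ if $b$ is not on $M_1$, and hence at $3Z+2P$ if it is;
\item $d$ at $4Z+\ell_0$ if $b$ is on $M_1$ and $c$ is not, and hence at $4Z+\ell_0+4P$ if $c$ is on $M_1$ and $b$ is not.
\end{itemize}
In general these times are shifted by $\delta=(f-f_0)/a$, and $|\delta|<P$.

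\begin{claim}\label{clm:end}
The gadget jobs can be assigned so that each plays a best response if and only if $\ell-\ell_0\le\delta$.
\end{claim}
\begin{proof}
Job $z$ takes a less loaded slow machine. One slow load is then $\ell\le P$, and the other lies in $[Z,Z+P]$. So the best slow option of $d$ costs $4Z+\ell$.

Suppose that $d$ is on $M_1$. Then $b$ takes the slow machine of load $\ell$. Job $c$ would pay at least $3Z$ on a slow machine, so it takes $M_1$. Now $d$ pays more than $4Z+3P$, and it deviates.

Suppose that $d$ takes its best slow option. Then $b$ would pay at least $2Z$ on a slow machine, so it takes $M_1$. Job $c$ pays at most $3Z+P$ on the slow machine of $z$, and it goes there. Now $d$ would pay $4Z+\ell_0+\delta$ on $M_1$, so it stays if and only if $\ell\le\ell_0+\delta$.
\end{proof}

The gadget jobs do not delay the main part. By Claims~\ref{clm:mark} and~\ref{clm:end}, in an NE all jobs $d_t$ are on $M_1$, and so the main part traces an accepting run. Conversely, an accepting run has $\ell=\ell_0$ and $\delta=0$, so it extends to an NE. The processing times used are $2$, $a$, $L+2$, $2L-2$, $Z$, $2Z$ and $4Z$.
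\end{proof}

\section{Approximate Equilibrium Existence and Computation}
Best responses can cycle because a small arrival may drive a large job off a machine, which lowers the load behind it. Our algorithm replaces loads by lower estimates that never decrease. It works for unrelated machines.

Every placed job $i$ holds a \emph{deadline} $D_i$, which is a power of $2$ with an integer exponent. Scan the list of machine $j$, starting with $v=0$. At each job $k$ that is currently placed on $j$, update
\[
v\ \leftarrow\ \max\{v,\ \min\{v+p_{kj},\,D_k\}\}.
\]
For any job $i$, let $v_j(i)$ be the value of $v$ when the scan reaches $i$. An update adds at most $p_{kj}$, so $v_j(i)$ is at most the time at which $i$ would start on $j$. Let $\kappa=(\sqrt{17}-1)/4$, so that
\[
2+2/\kappa=2\kappa+3=\alpha_0 .
\]

\begin{algorithm}[ht]
\caption{Computing an $\alpha_0$-NE}\label{alg}
\begin{algorithmic}[1]
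\STATE Initially no job is placed.
\WHILE{some job $i$ is not placed}
\STATE Choose a machine $j$ that minimizes $v_j(i)+p_{ij}$.
\STATE Place $i$ on $j$, and let $D_i$ be the least power of $2$ with $D_i\ge v_j(i)+\kappa p_{ij}$.
\STATE Remove from $j$ every job $k$ with $v_j(k)\ge D_k$.
\ENDWHILE
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:alg}
For every game on unrelated machines, Algorithm~\ref{alg} computes an $\alpha_0$-NE in polynomial time.
\end{theorem}
\begin{proof}
We first show that the estimates are monotone, and then that they are accurate.

\begin{claim}\label{clm:mono}
No value $v_j(i)$ ever decreases, and the number of iterations is polynomial.
\end{claim}
\begin{proof}
Each update is a nondecreasing function of $v$ whose result is at least $v$. So inserting an update lowers no later value. A job is removed only when its update has no effect, so removals change no value.

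If $i$ is removed from $j$, then $v_j(i)$ has reached its deadline. Its next deadline on $j$ is larger, and thus at least twice as large. All its deadlines on $j$ lie between $\kappa p_{ij}$ and $2\sum_kp_{kj}$, so it is placed on $j$ only polynomially often.
\end{proof}

\begin{claim}\label{clm:loss}
In the final profile, every job $i$ starts before time $(1+1/\kappa)D_i$.
\end{claim}
\begin{proof}
Let $i$ be on $j$. Every job $k$ on $j$ has $v_j(k)<D_k$. Call $k$ \emph{cut} if $v_j(k)+p_{kj}>D_k$. A job that is not cut contributes its full time to the scan. After a cut job $k$ the scan has value $D_k$, so all later jobs on $j$ have larger deadlines.

The cut jobs in front of $i$ therefore have distinct deadlines, each at most $D_i/2$, and these sum to less than $D_i$. Since $p_{kj}\le D_k/\kappa$, the cut jobs take total time less than $D_i/\kappa$. The other jobs in front of $i$ take total time at most $v_j(i)<D_i$.
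\end{proof}

Let $i$ end on $j$, and let $u$ be the value of $v_j(i)$ at its last placement. By the choice of $j$ and Claim~\ref{clm:mono}, job $i$ would pay at least $u+p_{ij}$ on every machine in the final profile. Since $D_i<2(u+\kappa p_{ij})$, Claim~\ref{clm:loss} gives
\[
C_i<2(1+1/\kappa)(u+\kappa p_{ij})+p_{ij}=(2+2/\kappa)u+(2\kappa+3)p_{ij}=\alpha_0(u+p_{ij}).
\]
Comparisons involving $\kappa$ can be decided exactly by squaring, so each iteration takes polynomial time.
\end{proof}

We turn to lower bounds. Both constructions use a machine on which the presence of a job causes other jobs to move in front of it. A job that must choose between two such machines always prefers the other one.

\begin{theorem}\label{thm:related}
For every $\alpha<4/3$, some game on related machines has no $\alpha$-NE.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:wall}, a restricted game suffices. We build a gadget around a job $i$ with $p_i=1$ and a machine $C$ of speed $1$. Call a machine an \emph{$(s,t)$-signal} if it has speed $s$ and, in every $\alpha$-NE, the jobs listed on it so far keep it busy for time at least $t$ when $i$ is on $C$, and for time $0$ otherwise.

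\begin{claim}\label{clm:amp}
By appending jobs to an $(s,t)$-signal and adding jobs and machines, one can obtain signals with time $t$ and total speed $97s/96$.
\end{claim}
\begin{proof}
Let $X$ be the signal. Take $0=c_0<c_1<\dots<c_k$, put $q_h=c_h-c_{h-1}$, and suppose that $16c_h/9\le t+q_h$ for all $h\ge1$. Append to $X$ jobs that take times $q_1,\dots,q_k$ there. Also list the $h$-th job on a new machine $Y_h$, where it takes time $t_h=4c_h/3$.

If $i$ is not on $C$, the $h$-th job pays at most $c_h$ on $X$, so it is not on $Y_h$. If $i$ is on $C$, it pays at least $t+q_h\ge4t_h/3$ on $X$, so it is on $Y_h$. Thus $Y_h$ is an $(sq_h/t_h,\,t_h)$-signal. We use two choices of parameters.
\begin{enumerate}
\item The choice $k=1$, $c_1=9t/7$ gives a $(3s/4,\,12t/7)$-signal.
\item Let $\mu=(7/12)^2$. The choice $(c_1,c_2,c_3)=\frac{3t}4(\mu^2,\mu,1)$ gives three signals, with times $\mu^2t$, $\mu t$, $t$ and speeds $3s/4$, $95s/192$, $95s/192$.
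\end{enumerate}
Apply the second operation once. Then apply the first operation four times to the signal with time $\mu^2t$ and twice to the signal with time $\mu t$. All three times are now $t$, and the total speed is
\[
s\left[\Big(\frac34\Big)^5+\frac{95}{192}\Big(\frac9{16}+1\Big)\right]=\frac{97}{96}\,s. \qedhere
\]
\end{proof}

The list of $C$ consists of a private job of processing time $1/8$, then jobs $g_1,\dots,g_k$ of total processing time $3/8$, then $i$, and then a job $r$ of processing time $1/4$. Job $r$ is also listed on a new machine $Y$ of speed $1/4$, where it pays $1$. On $C$ it pays at most $3/4$ if $i$ is absent, and at least $11/8$ if $i$ is present. So $Y$ is a $(1/4,1)$-signal.

Repeating Claim~\ref{clm:amp} gives signals $X_1,\dots,X_k$ with time $1$ and speeds $s_1,\dots,s_k$ of total $S\ge4$. Give $g_h$ processing time $3s_h/(8S)$ and append it to $X_h$.

If $i$ is on $C$, then $g_h$ pays more than $1$ on $X_h$ and at most $1/2$ on $C$. So all the $g_h$ are on $C$, and $i$ pays $3/2$. If $i$ is not on $C$, then $g_h$ pays at most $3/32$ on $X_h$ and more than $1/8$ on $C$. So no $g_h$ is on $C$, and $i$ would pay $9/8$ there.

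Take two copies of the gadget that share only $i$. In an $\alpha$-NE, job $i$ would pay $3/2$ and have an alternative of cost $9/8$. The ratio is $4/3>\alpha$, a contradiction.
\end{proof}

On unrelated machines, such gadgets can be used to strengthen one another.

\begin{theorem}\label{thm:unrelated}
For every $\alpha<2$, some game on unrelated machines has no $\alpha$-NE.
\end{theorem}
\begin{proof}
Assume $1<\alpha<2$. We may use restricted lists, since omitted jobs can be listed last with huge times. We may also use times equal to $0$. Indeed, the absence of an $\alpha$-NE is witnessed by finitely many strict inequalities, and these survive a small perturbation.

A \emph{$\rho$-trap} for a job $i$ is a machine $C$, on which $i$ takes a prescribed time $p>0$, together with auxiliary jobs and machines. Its only other contact with the rest of the game is that further jobs may be appended to $C$. It must satisfy two conditions in every $\alpha$-NE:
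\begin{enumerate}
\item if $i$ is not on $C$, the auxiliary jobs on $C$ take total time $0$;
\item if $i$ is on $C$, it pays at least $\rho p$.
\end{enumerate}
A machine with no auxiliary jobs is a $1$-trap.

\begin{claim}\label{clm:trap}
If $\rho$-traps exist for some $\rho\in[1,\alpha]$, then $\rho'$-traps exist for every $\rho'\in(1,\alpha^2/(\alpha^2-\rho))$.
\end{claim}
\begin{proof}
Scale so that $p=1$. Take a small $\delta>0$ and $K=\lceil(\rho'-1)/\delta\rceil$. The list of $C$ is $(g_1,\dots,g_K,i,r_1,\dots,r_K)$, where each $g_k$ takes time $\delta$ and each $r_k$ takes time $0$. The other option of $r_k$ is the machine $C_k$ of a $\rho$-trap, where it takes time $t_k=\alpha(k+1)\delta/\rho$. Job $g_k$ is appended to $C_k$ with time $0$.

On $C$, job $g_k$ pays a positive amount that is at most $k\delta$. On $C_k$, it pays at least $\alpha(k+1)\delta$ if $r_k$ is there, and $0$ otherwise. So in an $\alpha$-NE, $g_k$ is on $C$ if and only if $r_k$ is on $C_k$.

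Suppose that $i$ is not on $C$ but some $g_k$ is, and take the largest such $k$. Then $r_k$ pays at least $\alpha(k+1)\delta$ and would pay at most $k\delta$ on $C$. This is impossible, which proves the first condition.

Suppose that $i$ is on $C$. If all the $g_k$ are on $C$, then $i$ pays at least $\rho'$. Otherwise, take the smallest $k$ with $g_k$ not on $C$, and put $y=(k-1)\delta$. Both $i$ and $r_k$ are on $C$ and pay at least $1+y$, while $r_k$ would pay $t_k$ on $C_k$. With $\beta=\alpha^2/\rho>1$, we get $1+y\le\alpha t_k=\beta(y+2\delta)$. Hence
\[
1+y\ \ge\ \frac{\beta(1-2\delta)}{\beta-1}=(1-2\delta)\frac{\alpha^2}{\alpha^2-\rho},
\]
which is at least $\rho'$ for small $\delta$.
\end{proof}

Let $\bar\rho$ be the supremum of the $\rho$ for which $\rho$-traps exist. If $\bar\rho\le\alpha$, then Claim~\ref{clm:trap} implies $\bar\rho(\alpha^2-\bar\rho)\ge\alpha^2$. But the left side is at most $\alpha^4/4<\alpha^2$. So $\rho$-traps exist for some $\rho>\alpha$. Give a job two such traps, each with $p=1$, as its only options. In an $\alpha$-NE it would pay at least $\rho$ and have an alternative of cost $1$, a contradiction.
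\end{proof}

\section{Hardness of Approximate Equilibrium Existence}
For $\alpha\ge\alpha^*$, every game has an $\alpha$-NE. We show that for all smaller factors the existence problem is hard, even with a gap.

\begin{theorem}\label{thm:gap}
For every fixed $\alpha\in[1,\alpha^*)$, it is NP-hard to distinguish games that have an NE from games that have no $\alpha$-NE. The same holds on unrelated machines for $\alpha\in[1,\alpha^*_R)$. In particular, it holds for all $\alpha<4/3$ and all $\alpha<2$, respectively.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:alg}, $\alpha<5$. Fix a game $G_0$ with no $\alpha$-NE. After a small perturbation, its data are rational. Let $c_{\min}$ and $c_{\max}$ be the smallest and largest costs that occur in its profiles. Create a machine $M_0$ on which all jobs of $G_0$ together take time at most $c_{\min}$. By scaling all speeds and processing times, we may assume that $M_0$ has speed $1$. Let $Q=5c_{\max}$.

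Given a CNF formula with $q$ clauses, we extend $G_0$ to a restricted game. Every literal has a machine of speed $q$. Every variable has a job of processing time $5q^2Q$, listed first on its two literal machines. Every clause has a job of processing time $Q$, listed on the machines of its literals and on $M_0$. The clause jobs have a common order, and on $M_0$ they are followed by the jobs of $G_0$.

\begin{claim}\label{clm:yes}
If the formula is satisfiable, then the game has an NE.
\end{claim}
\begin{proof}
Put each variable job on the machine of its false literal. It pays the same on both of its machines. Let the clause jobs choose their best literal machines in order. Each can use a machine with no variable job, so it pays at most $Q$, which is what it would pay on $M_0$. Put all jobs of $G_0$ on $M_0$. They pay at most $c_{\min}$, so none of them can improve.
\end{proof}

\begin{claim}\label{clm:no}
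If the formula is unsatisfiable, then the game has no $\alpha$-NE.
\end{claim}
\begin{proof}
In an $\alpha$-NE, call a literal false if its machine holds a variable job. Some clause has only false literals. Its job would pay more than $5qQ$ on each of their machines and pays at most $qQ$ on $M_0$, so it is on $M_0$. Every job of $G_0$ would now pay more than $5c_{\max}$ on $M_0$, so it stays on the machines of $G_0$. These jobs then form an $\alpha$-NE of $G_0$, a contradiction.
\end{proof}

The theorem follows from Claims~\ref{clm:yes} and~\ref{clm:no} once the restrictions are removed. On related machines we use Lemma~\ref{lem:wall}. On unrelated machines we list the omitted jobs last with huge times.
\end{proof}

\section{Conclusion and Open Problems}
With machine-dependent priority lists, deciding whether an exact equilibrium exists is hard as soon as there are three machines, two speeds and two processing times. Hardness persists for approximate equilibria exactly up to a constant threshold, and a $4.57$-approximate equilibrium can always be found efficiently. Several questions remain.
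\begin{itemize}
\item We have not determined $\alpha^*$ or $\alpha^*_R$. By Theorem~\ref{thm:unrelated}, a bound $\alpha^*<2$ would have to use the fact that the machines are related.
\item Theorem~\ref{thm:three} minimizes the number of lists and the number of processing times separately. We do not know whether every game with three machines, two speeds, two lists and two processing times has an NE.
\item The reduction in Theorem~\ref{thm:gap} uses many machines. Is the existence of an $\alpha$-NE hard to decide when both $\alpha>1$ and $m$ are fixed?
\end{itemize}

\end{document}
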